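\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\ud{\mathrm{d}}
\def\diff{\operatorname{Diff}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}

\begin{document}
\title{Periodic measures and minimal strong foliations, without blenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonatti and Zhang described the closure of the set of ergodic measures for a $C^1$ open and dense set of partially hyperbolic diffeomorphisms with one dimensional center, robustly minimal strong foliations and saddles of both indices. It consists of two convex sets, whose common part is the closure of the non-hyperbolic ergodic measures.

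We give a short proof of their full theorem. It uses no connecting lemma, blender or flip-flop configuration, and no inductive construction of ergodic measures.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{General setting}

On a hyperbolic basic set, periodic measures are dense among invariant measures (K.~Sigmund \cite{S}). For a partially hyperbolic $C^1$ diffeomorphism with one dimensional center, they still approach every ergodic measure whose center exponent is not zero (S.~Crovisier \cite{C}). However, ergodic measures with zero center exponent exist robustly \cite{GIKN,BBD}. When both strong foliations are robustly minimal, C.~Bonatti and J.~Zhang \cite[Theorem A]{BZ} showed that, open and densely, the closure of these measures is exactly the interface between the two types of hyperbolic measures.

Their proof creates cycles with the connecting lemma \cite{H}, and turns them into blender horseshoes \cite{BD1,BD2} and flip-flop configurations \cite{BBD}. It then builds several kinds of periodic orbits, following the width of thin center-unstable strips along an orbit and through a blender. Ergodic limits come from the criterion of \cite{GIKN} and a further construction from \cite{BZ2}. The approximation results were later strengthened by D.~Yang and J.~Zhang \cite{YZ} and by L.~D\'iaz, K.~Gelfert and B.~Santiago \cite{DGS}, who also control the entropy, and by C.~Crispim and L.~D\'iaz \cite{CD}, who work in each level set of the exponent. These works also use blender horseshoes.

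The aim of this paper is to prove the theorem of Bonatti and Zhang by three short arguments.
\begin{itemize}
\item Assume the property SH of E.~Pujals and M.~Sambarino \cite{PS} for $f$ and $f^{-1}$. Then a long orbit segment is statistically close to a periodic orbit as soon as its center derivative is almost maximal at one of its two ends. This single criterion gives every approximation by periodic measures in the theorem. Its proof follows points, not strips.
\item Property SH is created by one explicit local perturbation, a slow drift along an arc of periodic points.
\item The non-hyperbolic ergodic measures are given by Baire's theorem.
\end{itemize}
Besides the stable manifold theory and the theorems of Birkhoff and Baire, we quote only Franks' lemma and the shadowing lemma of Liao and Gan. The latter is also used in \cite{BZ}. We do not discuss the other results of \cite{BZ}, on Ma\~n\'e's example and on semi-local cycles.

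Several ideas are borrowed. Lengthening an orbit segment by an expanding piece before shadowing it, and the itinerary in Lemma~\ref{l.segment}, come from \cite{BZ}; the closest statement to our criterion is in \cite[Section 3]{YZ}. Lemma~\ref{l.close} is a periodic form of the specification for hyperbolic orbit segments (see \cite{CT}), and we select such segments as V.~Pliss \cite{Pl} and S.~Liao do. Lemma~\ref{l.criterion} is a variant of the robustness of SH in \cite{PS}. The abundance of SH is not new: it can be deduced from blenders, and S.~Crovisier and R.~Potrie \cite{CP} obtain it in a much wider setting with $C^1$-generic tools. What we add is an elementary proof in the present setting; it starts from a non-hyperbolic periodic point, as does the construction of blenders in \cite{BD1}. Finally, Lemma~\ref{l.baire} combines the classical category argument for ergodicity \cite{Pa,S} with the idea of \cite{GIKN} that a small exponent can be corrected at a proportionally small cost.

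\section{Precise statement of the results}

\subsection{Partial hyperbolicity and strong foliations}
Let $M$ be a closed manifold. A diffeomorphism $f\in\diff^1(M)$ is \emph{partially hyperbolic with one dimensional center} if it preserves a continuous splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$ into non-zero bundles, with $\dim E^c=1$, such that for some Riemannian metric
$$\|Df(u)\|<\min\{1,\|Df(v)\|\}\le\max\{1,\|Df(v)\|\}<\|Df(w)\|$$
whenever $u\in E^{ss}$, $v\in E^c$, $w\in E^{uu}$ are unit vectors at the same point. We put $i=\dim E^{ss}$. We write $W^{ss}(x)$, $W^{uu}(x)$ for the leaves of the strong foliations, and $W^{ss}_R(x)$, $W^{uu}_R(x)$ for the open discs of radius $R$ about $x$ in these leaves. The bundles and the discs vary continuously with $(f,x)$, see \cite{HPS}.

Let $\cV(M)$ be the set of such diffeomorphisms $f$ for which:
\begin{itemize}
\item both strong foliations are minimal (all leaves are dense), for $f$ and for every diffeomorphism $C^1$-close to $f$;
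\item $f$ has hyperbolic periodic points of $s$-index (stable dimension) $i$ and $i+1$.
\end{itemize}
This set is open, and $f\mapsto f^{-1}$ is a homeomorphism of it.

\subsection{Center Lyapunov exponent}
Put $\varphi(x)=\log\|Df|_{E^c(x)}\|$. The \emph{mean center exponent} $\lambda^c(\mu)=\int\varphi\,\ud\mu$ is affine and continuous on the space $\cM_{inv}(f)$ of invariant probability measures, with its weak$*$-topology. The ergodic measures with $\lambda^c>0$, $\lambda^c=0$ and $\lambda^c<0$ form the sets $\cM_i(f)$, $\cM^*(f)$ and $\cM_{i+1}(f)$. A \emph{periodic measure} is the invariant probability on one periodic orbit. We denote by $\cP^+$ and $\cP^-$ the closures of the sets of periodic measures with $\lambda^c>0$ and with $\lambda^c<0$. Replacing $f$ by $f^{-1}$ exchanges them.

\subsection{Main result}

\begin{mainthm}[Bonatti--Zhang]\label{thmA}
For every $f$ in a $C^1$ open and dense subset $\widetilde\cV(M)$ of $\cV(M)$, the following holds.
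\begin{enumerate}
\item One has
\begin{align*}
\overline{\cM^*(f)}&=\overline{\cM_i(f)}\cap\{\lambda^c=0\}
=\overline{\cM_{i+1}(f)}\cap\{\lambda^c=0\}\\
&=\overline{\cM_i(f)}\cap\overline{\cM_{i+1}(f)},
\end{align*}
and this set is convex. Each measure in $\cM^*(f)$ is a limit of hyperbolic periodic measures of $s$-index $i$, and also of $s$-index $i+1$.
\item There are compact invariant uniformly hyperbolic sets $K_i$ and $K_{i+1}$, of $s$-indices $i$ and $i+1$, such that each $\mu$ in $\overline{\cM_i(f)}$ (resp.\ $\overline{\cM_{i+1}(f)}$) is joined to some invariant measure $\nu$ on $K_{i+1}$ (resp.\ $K_i$) by a segment $\{\alpha\mu+(1-\alpha)\nu:\alpha\in[0,1]\}$ made of limits of periodic measures.
\end{enumerate}
\end{mainthm}

The proof also shows that $\cM^*(f)$ is non-empty.

\subsection{Property SH and a closing criterion}
The \emph{string} $(x,n)$ is the orbit segment $x,f(x),\dots,f^n(x)$. Its Birkhoff sum and its empirical measure are
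$$S_n(x)=\sum_{k=0}^{n-1}\varphi(f^kx),\qquad e_n(x)=\frac1n\sum_{k=0}^{n-1}\delta_{f^kx}.$$

\begin{definition}[\cite{PS}]
The diffeomorphism $f$ has \emph{property SH} if there are $\eta,c,C>0$ such that every disc $W^{uu}_\eta(x)$ meets the set
$$H=\{y\in M:\ S_m(f^ky)\ge cm-C\ \text{ for all }k,m\ge0\}.$$
\end{definition}

This property does not depend on the metric. Theorem~\ref{thmA} will follow from the next two results.

\begin{mainthm}\label{thmB}
Let $f\in\cV(M)$ be such that $f$ and $f^{-1}$ have property SH. Consider strings $(x_j,n_j)$ with $n_j\to\infty$, $e_{n_j}(x_j)\to\mu$ and
\begin{equation}\label{e.ends}
\max_{0\le k\le n_j}S_k(x_j)\le\max\{0,S_{n_j}(x_j)\}+o(n_j).
\end{equation}
If $\lambda^c(\mu)\ge0$ then $\mu\in\cP^+$, and if $\lambda^c(\mu)\le0$ then $\mu\in\cP^-$.
\end{mainthm}

\begin{mainthm}\label{thmC}
Property SH holds on an open and dense subset of $\cV(M)$.
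\end{mainthm}

\section{Preliminaries}

For a given $f$ we fix $b>\max|\varphi|$, and $\sigma<1$ strictly larger than $\|Df|_{E^{ss}}\|$ and $\|Df^{-1}|_{E^{uu}}\|$ at every point. The same metric and constants work for all nearby diffeomorphisms.

\subsection{Distance between measures}
Choose a dense sequence $(\xi_l)_{l\ge1}$ in $C^0(M,[0,1])$. The weak$*$-topology on probability measures is given by
$$\ud_*(\mu,\nu)=\sum_{l\ge1}2^{-l}\Big|\int\xi_l\,\ud\mu-\int\xi_l\,\ud\nu\Big|.$$
One has $\ud_*\le1$, and $\ud_*(\mu,(1-t)\mu+t\nu)\le t$ for $t\in[0,1]$.

\begin{Remark}\label{r.slide}
Fix $\eta>0$. If $f^ny\in W^{uu}_\eta(f^nx)$, then $\ud(f^kx,f^ky)\le\eta\sigma^{n-k}$ for $0\le k\le n$. By the uniform continuity of $\varphi$ and of each $\xi_l$,
$$\ud_*(e_n(x),e_n(y))=o(1)\quad\text{and}\quad\max_{0\le k\le n}|S_k(x)-S_k(y)|=o(n)$$
as $n\to\infty$, uniformly in such pairs $x,y$.
\end{Remark}

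\subsection{Shadowing lemma}
For $a>0$, the string $(x,n)$ is \emph{$a$-expanding} if $S_n(x)-S_k(x)\ge a(n-k)$ for $0\le k\le n$. Equivalently, the function $k\mapsto S_k(x)-ak$ reaches its maximum over $[0,n]$ at $k=n$.

We use the lemma of Liao and Gan for the splitting $E^{ss}\oplus(E^c\oplus E^{uu})$; see \cite[Section 2.3]{YZ} for this formulation.

\begin{lemma}[\cite{L,G}]\label{l.shadow}
Let $f$ be partially hyperbolic with one dimensional center. For all $a,\epsilon>0$ there is $\delta>0$ such that, for every $a$-expanding string $(x,n)$ with $\ud(x,f^nx)<\delta$, some point $z=f^nz$ satisfies $\ud(f^kz,f^kx)<\epsilon$ for $0\le k<n$.
\end{lemma}

\subsection{Franks' lemma}

\begin{lemma}[\cite{F}]\label{l.franks}
For every neighborhood $\cU$ of $f\in\diff^1(M)$ there is $\epsilon>0$ with the following property. Given a periodic orbit $O$ and linear maps $L_x\colon T_xM\to T_{f(x)}M$ with $\|L_x-Df_x\|<\epsilon$ for $x\in O$, some $g\in\cU$ coincides with $\exp_{f(x)}\circ L_x\circ\exp_x^{-1}$ near each $x\in O$.
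\end{lemma}

The lemma is often stated with the conclusion $g|_O=f|_O$ and $Dg_x=L_x$. The form above follows, since replacing $g$ by its linear part in small balls, with a bump function, is an arbitrarily $C^1$-small perturbation.

\section{Approximation of strings by periodic orbits: Proof of Theorem~\ref{thmB}}

Minimality alone allows one to close every long expanding string.

\begin{lemma}\label{l.close}
Let $f\in\cV(M)$ and $a>0$. Then $\ud_*(e_n(x),\cP^+)\to0$ as $n\to\infty$, uniformly over the $a$-expanding strings $(x,n)$.
\end{lemma}

\begin{proof}
Take $\epsilon>0$ so small that $\varphi$ varies by at most $a/3$ between points at distance at most $2\epsilon$. Let $\delta\le\epsilon$ be given by Lemma~\ref{l.shadow} for $a/2$ and $\epsilon$. By minimality and compactness, all the strong stable discs of some large radius are $\delta/2$-dense in $M$. Hence there is $N$ such that $f^{-N}(W^{ss}_{\delta/2}(x))$ is $\delta/2$-dense for every $x$.

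Given an $a$-expanding string $(x,n)$, choose $y$ in this set within $\delta/2$ of $f^nx$. Then $\ud(f^{N+k}y,f^kx)<\delta/2$ for all $k\ge0$, so $\ud(y,f^{N+n}y)<\delta$. The sum of the last $\ell$ terms of $S_{N+n}(y)$ is at least $2a\ell/3$ if $\ell\le n$, and at least $2an/3-bN$ otherwise. Thus $(y,N+n)$ is $a/2$-expanding for $n$ large.

Lemma~\ref{l.shadow} gives $z=f^{N+n}z$ with $\ud(f^{N+k}z,f^kx)<2\epsilon$ for $0\le k<n$. As $S_{N+n}(z)\ge2an/3-bN>0$, the measure $e_{N+n}(z)$ lies in $\cP^+$. Its distance to $e_n(x)$ is at most
$$N/n+\sup\{\ud_*(\delta_v,\delta_w):\ud(v,w)\le2\epsilon\}.$$
Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Reading $(x,n)$ backwards, as a string of $f^{-1}$, replaces $S_k$ by $S_{n-k}-S_n$. This preserves \eqref{e.ends} and the limit $\mu$, so it suffices to treat the case $\lambda^c(\mu)\ge0$. Since $S_{n_j}(x_j)/n_j\to\lambda^c(\mu)$, the right side of \eqref{e.ends} is then $S_{n_j}(x_j)+o(n_j)$.

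By property SH and Remark~\ref{r.slide}, we may move each $x_j$ in its strong unstable leaf so that $f^{n_j}x_j\in H$, while keeping the hypotheses.

Fix $a\in(0,c/2)$. Write $(x,n)=(x_j,n_j)$, $F(k)=S_k(x)-ak$ and $m=\lceil5an/c\rceil$. For $j$ large one has
\begin{gather*}
F(k)\le S_n(x)+an=F(n)+2an\qquad(0\le k\le n),\\
F(n+m)\ge F(n)+cm/2-C>F(n)+2an.
\end{gather*}
So $F$ reaches its maximum over $[0,n+m]$ at some $T>n$. The string $(x,T)$ is $a$-expanding, and $\ud_*(e_T(x),e_n(x))\le m/n$. Letting $j\to\infty$ and using Lemma~\ref{l.close}, we get $\ud_*(\mu,\cP^+)\le5a/c$. As $a$ is arbitrarily small, $\mu\in\cP^+$.
\end{proof}

\section{Generation of property SH: Proof of Theorem~\ref{thmC}}

\subsection{A finite time criterion}
Call a point $y$ \emph{$\eta$-good with time $n\ge1$} if $S_n>1$ on the compact set
$$B_n(y,\eta)=\{y':\ \ud(f^ky',f^ky)\le\eta\ \text{ for }0\le k\le n\}.$$

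\begin{lemma}\label{l.criterion}
Let $f\in\cV(M)$ and $\eta>0$. If every disc $W^{uu}_{(1-\sigma)\eta}(x)$ contains an $\eta$-good point, then property SH holds in a neighborhood of $f$.
\end{lemma}

\begin{proof}
Being $\eta$-good with time $n$ is an open condition on $(f,y)$. By the continuity of the discs and the compactness of $M$, the hypothesis holds in a neighborhood of $f$, with times bounded by some $T$. It remains to deduce SH from this.

Given $x_0$, choose inductively an $\eta$-good point $y_j\in W^{uu}_{(1-\sigma)\eta}(x_j)$ with time $n_j\le T$, and put $x_{j+1}=f^{n_j}y_j$. The compact discs $\Delta_j=\overline{W^{uu}_\eta(x_j)}$ satisfy
$$f^{-n_j}(\Delta_{j+1})\subset W^{uu}_\eta(x_j)\cap B_{n_j}(y_j,\eta).$$
Hence the sets $f^{-(n_0+\dots+n_j)}(\Delta_{j+1})$ decrease, and have a common point $y\in W^{uu}_\eta(x_0)$. The forward orbit of $y$ is cut into blocks of lengths $n_j\le T$, on each of which the sum of $\varphi$ exceeds $1$. Any $m$ consecutive iterates consist of at least $m/T-2$ whole blocks and at most $2T$ other points. So $S_m(f^ky)\ge m/T-2-2bT$ for all $k,m\ge0$.
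\end{proof}

\subsection{Weak periodic orbits}

\begin{lemma}\label{l.weak}
Every $f\in\cV(M)$ has periodic orbits with arbitrarily small positive center exponent.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be periodic points with positive and negative center exponent, and let $a>0$ be smaller than the exponent of $p$. Given $L>0$, choose $\ell$ with $S_\ell(p)-a\ell>L$. Since $W^{uu}(q)$ is dense, it contains a point $z$ with $S_\ell(z)-a\ell>L$. For $k\in\mathbb Z$ put
$$F(k)=\log\|Df^k|_{E^c(z)}\|-ak.$$
Then $F(0)=0$, $|F(k+1)-F(k)|\le2b$, and $F(k)\to+\infty$ as $k\to-\infty$ because $z\in W^{uu}(q)$.

Let $m$ maximize $F$ over $[0,\ell]$, so that $m>L/(2b)$. Let $j\le0$ be the smallest integer such that $F\le F(m)$ on $[j,m]$. The string $(f^jz,m-j)$ is $a$-expanding. Since $F(j-1)>F(m)$, we have $0\le F(m)-F(j)\le2b$, so the average of $\varphi$ along this string is within $2b/m$ of $a$. Letting $L\to\infty$, Lemma~\ref{l.close} gives periodic measures whose center exponents tend to $a$.
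\end{proof}

\subsection{A slow drift along an arc of periodic points}
The flow of a vector field on a line multiplies tangent vectors by the ratio of the final speed to the initial speed. This ratio does not change when the field is multiplied by a small constant. So an arbitrarily small perturbation of an arc of periodic points can produce a prescribed expansion.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\cU\subset\cV(M)$ be open and $f\in\cU$. It suffices to find $h\in\cU$ satisfying the hypothesis of Lemma~\ref{l.criterion}.

\medskip\noindent\textbf{An arc of periodic points.}
By Lemma~\ref{l.weak}, take a periodic point $r$, of period $\pi$, with a very small center exponent $\lambda$. Along its orbit let $L_x$ be $Df_x$ on $E^{ss}\oplus E^{uu}$ and $e^{-\lambda}Df_x$ on $E^c$. The angles between the bundles are bounded below, so Lemma~\ref{l.franks} applies. It gives $g\in\cU$ and smooth coordinates $(s,t,u)$ centered at $r$ in which, near $r$,
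$$g^\pi(s,t,u)=(As,\pm t,Bu),\qquad\|A\|<1,\quad\|B^{-1}\|<1.$$
We may assume that the sign is $+$: otherwise replace $r$ by a nearby point $(0,t_0,0)\ne r$, which has period $2\pi$, and translate the coordinates. At $r$, the three coordinate subspaces are the bundles $E^{ss}$, $E^c$, $E^{uu}$ of $g$.

Write $Q_\rho=\{\|s\|,|t|,\|u\|<\rho\}$ and $\Sigma=Q_1\cap\{u=0\}$. After rescaling the coordinates we have:
\begin{itemize}
\item the formula for $g^\pi$ holds on $Q_7$, and $g^j(Q_7)\cap Q_7=\emptyset$ for $0<j<\pi$;
\item the form $\ud t$ does not vanish on $E^c$ over $\overline{Q_7}$, and the disc $\Sigma$ is transverse to $E^{uu}$.
\end{itemize}
Fix $\eta>0$ such that any point within distance $\eta$ of a point $w\in Q_4$ lies in $Q_5$, and has a $t$-coordinate within $1/2$ of that of $w$.

\medskip\noindent\textbf{Constants fixed before the drift.}
Since $g\in\cV(M)$, each of its strong unstable leaves is dense, and therefore crosses $\Sigma$. Transverse intersections persist and $M$ is compact. Hence there are $R,\kappa>1$ and a neighborhood $\cN\subset\cU$ of $g$, with common constants $b,\sigma$, such that for every diffeomorphism in $\cN$:
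\begin{itemize}
\item every disc $W^{uu}_R(x)$ meets $\Sigma$;
\item $\kappa^{-1}\|v\|\le|\ud t(v)|\le\kappa\|v\|$ for all $v\in E^c$ over $Q_7$.
\end{itemize}
Choose $N$ with $\sigma^NR<(1-\sigma)\eta$, and then $\beta>1+bN+2\log\kappa$.

\medskip\noindent\textbf{The drift.}
Let $\psi_\tau$ be the flow of a smooth vector field with compact support in $Q_7$ which equals $e^{\beta t}\partial_t$ on $Q_6$. Take $0<\tau<e^{-6\beta}$ so small that $h=g\circ\psi_\tau$ lies in $\cN$. On $Q_7$ one has $h^\pi=g^\pi\circ\psi_\tau$. So on $Q_5$,
\begin{equation}\label{e.drift}
h^\pi(s,t,u)=(As,\theta(t),Bu),\qquad\theta'(t)=e^{\beta(\theta(t)-t)},
\end{equation}
where $\theta$ is the time $\tau$ map of $\dot t=e^{\beta t}$, and $\tau e^{-6\beta}\le\theta(t)-t<1$.

From now on, discs and Birkhoff sums refer to $h$. Given $x\in M$, choose $w\in W^{uu}_R(h^Nx)\cap\Sigma$. Then $y=h^{-N}w$ lies in $W^{uu}_{(1-\sigma)\eta}(x)$, and we claim that it is $\eta$-good. By \eqref{e.drift}, there is a first $k$ for which the $t$-coordinate of $h^{k\pi}w$ is at least $3$, and $h^{j\pi}w\in Q_4$ for $0\le j\le k$. Put $n=N+k\pi$ and let $y'\in B_n(y,\eta)$. The points $h^{N+j\pi}y'$, $0\le j\le k$, lie in $Q_5$, and their $t$-coordinates satisfy $t_0\le3/2$ and $t_k\ge5/2$. By \eqref{e.drift}, the derivative of $h^{k\pi}$ at $h^Ny'$ multiplies the $t$-component of every vector by $e^{\beta(t_k-t_0)}\ge e^\beta$. Applying this to a center vector gives
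$$S_n(y')\ge-bN+\beta-2\log\kappa>1,$$
which proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}

By Theorem~\ref{thmC}, there is an open and dense set $\widetilde\cV(M)\subset\cV(M)$ on which both $f$ and $f^{-1}$ have property SH. Fix $f$ in this set.

The set $H$ is compact and non-empty, and $f(H)\subset H$. So $K_i=\bigcap_{n\ge0}f^n(H)$ is a non-empty compact invariant set, which contains the $\omega$-limit set of every point of $H$. On it $S_m\ge cm-C$. Hence $K_i$ is hyperbolic of $s$-index $i$, and its invariant measures satisfy $\lambda^c\ge c$. We define $K_{i+1}$ in the same way from $f^{-1}$.

\subsection{Two applications of the closing criterion}

\begin{lemma}\label{l.convex}
One has $\overline{\cM_i(f)}=\cP^+$, $\overline{\cM_{i+1}(f)}=\cP^-$ and $\cM^*(f)\subset\cP^+\cap\cP^-$. The sets $\cP^+$ and $\cP^-$ are convex.
\end{lemma}

\begin{proof}
Let $x$ be a generic point of an ergodic measure $\mu$. Then $S_k(x)=k\lambda^c(\mu)+o(n)$ uniformly for $k\le n$, so the strings $(x,n)$ satisfy \eqref{e.ends}. Theorem~\ref{thmB} gives the first assertion.

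Let $p_1,p_2$ be periodic points with positive center exponents, and $\mu_1,\mu_2$ their periodic measures. The dense leaf $W^{ss}(p_2)$ meets the unstable manifold of $p_1$, which is transverse to $E^{ss}$, at a point $z$. The orbit of $z$ is asymptotic to that of $p_1$ in the past and to that of $p_2$ in the future. So the sums of $\varphi$ over all its finite segments have a common lower bound, and the strings $(f^{-\lfloor\alpha n\rfloor}z,n)$ satisfy \eqref{e.ends} for each $\alpha\in[0,1]$. Their empirical measures tend to $\alpha\mu_1+(1-\alpha)\mu_2$, which thus lies in $\cP^+$. Taking limits, $\cP^+$ is convex. The case of $\cP^-$ is symmetric.
\end{proof}

\begin{lemma}\label{l.segment}
For every periodic measure $\mu$ with $\lambda^c(\mu)<0$ there is an invariant measure $\nu$ on $K_i$ such that, for all $\alpha\in(0,1)$, the measure $\mu_\alpha=\alpha\mu+(1-\alpha)\nu$ lies in $\cP^+$ if $\lambda^c(\mu_\alpha)\ge0$, and in $\cP^-$ if $\lambda^c(\mu_\alpha)\le0$.
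\end{lemma}

\begin{proof}
Take $q$ in the support of $\mu$, and $y\in W^{uu}_\eta(q)\cap H$. Choose $m_j\to\infty$ such that $e_{m_j}(y)$ converges. Its limit $\nu$ is invariant and supported on $K_i$. Given $\alpha$, choose $k_j$ with $k_j/n_j\to\alpha$, where $n_j=k_j+m_j$, and put $x_j=f^{-k_j}y$.

By Remark~\ref{r.slide}, applied to the strings $(x_j,k_j)$ and $(f^{-k_j}q,k_j)$, we have $e_{n_j}(x_j)\to\mu_\alpha$ and $\max_{k\le k_j}S_k(x_j)\le o(n_j)$. For $k_j\le k\le n_j$ we have $S_k(x_j)\le S_{n_j}(x_j)+C$, because $y\in H$. So \eqref{e.ends} holds and Theorem~\ref{thmB} applies.
\end{proof}

\subsection{Non-hyperbolic ergodic measures by Baire's theorem}

\begin{lemma}\label{l.baire}
The ergodic measures are dense in each of the compact sets $\cP^\pm\cap\{\lambda^c=0\}$, and these sets are non-empty.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $Z=\cP^-\cap\{\lambda^c=0\}$, which is non-empty by Lemma~\ref{l.segment}. The functions
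$$V_n(\mu)=\int\ud_*(e_n(x),\mu)\,\ud\mu(x)$$
are continuous. So for $k\ge1$ the set
$$G_k=\{\mu\in Z:\ V_n(\mu)<1/k\ \text{ for some }n\ge k\}$$
is open in $Z$. Let $\mu\in\bigcap_kG_k$. By Birkhoff's theorem $e_n(x)$ converges for $\mu$-almost every $x$, and since $\liminf V_n(\mu)=0$ the limit is almost surely $\mu$. Thus $\mu$ is ergodic. By Baire's theorem, it remains to show that each $G_k$ is dense in $Z$.

Any $\mu\in Z$ is a limit of periodic measures $\mu_j$ with $\lambda^c(\mu_j)<0$, and $\lambda^c(\mu_j)\to0$. Let $\nu_j$ be given by Lemma~\ref{l.segment}, and choose $t_j\in(0,1)$ such that $\mu_j'=(1-t_j)\mu_j+t_j\nu_j$ has zero mean center exponent. Then $\mu_j'\in Z$. As $\lambda^c(\nu_j)\ge c$, we have $t_j\le|\lambda^c(\mu_j)|/c\to0$, so $\mu_j'\to\mu$. If $n\ge k$ is a multiple of the period of $\mu_j$, then $e_n(x)=\mu_j$ on the support of $\mu_j$. Therefore
$$V_n(\mu_j')\le\ud_*(\mu_j,\mu_j')+t_j\le2t_j,$$
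and $\mu_j'\in G_k$ for $j$ large.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
One has $\lambda^c\ge0$ on $\cP^+$ and $\lambda^c\le0$ on $\cP^-$. So Lemmas~\ref{l.convex} and~\ref{l.baire} give, for either sign,
$$\overline{\cM^*(f)}\subset\cP^+\cap\cP^-\subset\cP^\pm\cap\{\lambda^c=0\}\subset\overline{\cM^*(f)}.$$
These sets are therefore equal. Since $\cP^+=\overline{\cM_i(f)}$ and $\cP^-=\overline{\cM_{i+1}(f)}$ are convex, this proves all of item (1).

For item (2), write $\mu\in\overline{\cM_{i+1}(f)}=\cP^-$ as a limit of periodic measures $\mu_j$ with negative center exponents. Let $\nu_j$ be given by Lemma~\ref{l.segment}, and let $\nu$ be an accumulation point of $(\nu_j)$. Then $\nu$ is an invariant measure on $K_i$, and the segment from $\mu$ to $\nu$ lies in the closed set $\cP^+\cup\cP^-$. The same argument for $f^{-1}$ treats $\overline{\cM_i(f)}$ and $K_{i+1}$.
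\end{proof}

\begin{thebibliography}{GIKN}

\bibitem[BBD]{BBD} J. Bochi, C. Bonatti and L. J. D\'iaz, \emph{Robust criterion for the existence of nonhyperbolic ergodic measures}, Comm. Math. Phys. 344 (2016), 751--795.

\bibitem[BD1]{BD1} C. Bonatti and L. J. D\'iaz, \emph{Robust heterodimensional cycles and $C^1$-generic dynamics}, J. Inst. Math. Jussieu 7 (2008), 469--525.

\bibitem[BD2]{BD2} C. Bonatti and L. J. D\'iaz, \emph{Abundance of $C^1$-robust homoclinic tangencies}, Trans. Amer. Math. Soc. 364 (2012), 5111--5148.

\bibitem[BZ]{BZ} C. Bonatti and J. Zhang, \emph{Periodic measures and partially hyperbolic homoclinic classes}, arXiv:1609.08489.

\bibitem[BZ2]{BZ2} C. Bonatti and J. Zhang, \emph{On the existence of non-hyperbolic ergodic measures as the limit of periodic measures}, arXiv:1606.06119.

\bibitem[CT]{CT} V. Climenhaga and D. J. Thompson, \emph{Beyond Bowen's specification property}, arXiv:2009.09256.

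\bibitem[CD]{CD} C. Crispim and L. J. D\'iaz, \emph{Denseness of zero entropy aperiodic ergodic measures}, arXiv:2603.28398.

\bibitem[C]{C} S. Crovisier, \emph{Partial hyperbolicity far from homoclinic bifurcations}, Adv. Math. 226 (2011), 673--726.

\bibitem[CP]{CP} S. Crovisier and R. Potrie, \emph{Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms}, arXiv:2607.04496.

\bibitem[DGS]{DGS} L. J. D\'iaz, K. Gelfert and B. Santiago, \emph{Weak$*$ and entropy approximation of nonhyperbolic measures: a geometrical approach}, arXiv:1804.05913.

\bibitem[F]{F} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. 158 (1971), 301--308.

\bibitem[G]{G} S. Gan, \emph{A generalized shadowing lemma}, Discrete Contin. Dyn. Syst. 8 (2002), 627--632.

\bibitem[GIKN]{GIKN} A. Gorodetski, Yu. Ilyashenko, V. Kleptsyn and M. Nalsky, \emph{Nonremovability of zero Lyapunov exponents}, Funct. Anal. Appl. 39 (2005), 21--30.

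\bibitem[H]{H} S. Hayashi, \emph{Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows}, Ann. of Math. 145 (1997), 81--137.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[L]{L} S. Liao, \emph{An existence theorem for periodic orbits}, Acta Sci. Natur. Univ. Pekinensis 1 (1979), 1--20.

\bibitem[Pa]{Pa} K. R. Parthasarathy, \emph{On the category of ergodic measures}, Illinois J. Math. 5 (1961), 648--656.

\bibitem[Pl]{Pl} V. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. 8 (1972), 268--282.

\bibitem[PS]{PS} E. Pujals and M. Sambarino, \emph{A sufficient condition for robustly minimal foliations}, Ergodic Theory Dynam. Systems 26 (2006), 281--289.

\bibitem[S]{S} K. Sigmund, \emph{Generic properties of invariant measures for Axiom A diffeomorphisms}, Invent. Math. 11 (1970), 99--109.

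\bibitem[YZ]{YZ} D. Yang and J. Zhang, \emph{Non-hyperbolic ergodic measures and horseshoes in partially hyperbolic homoclinic classes}, arXiv:1803.06572.

\end{thebibliography}
\end{document}
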